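# Quantized boundary singularities for a Hamilton–Jacobi equation with degenerate diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the boundary singularities of one-dimensional and radial solutions of $u_t-\Delta_pu=|\nabla u|^q$, $q>p\ge2$, both at and after gradient blow-up. The global viscosity solution has finitely many singular times, and each such time $T$ has an integer order $n$. On each side of $T$, either the gradient behaves like $|t-T|^{-n/(q-p)}$ or the boundary value behaves like $|t-T|^n$. A single constant governs both sides. A finite sequence of orders occurs if and only if its sum is even. The rates follow from a general law for quasilinear equations that violate the Bernstein–Nagumo condition.

## 1. Introduction and main results

We study the problem
$$
u_t-\operatorname{div}(|\nabla u|^{p-2}\nabla u)=|\nabla u|^q\ \text{ in }\Omega\times(0,\infty),\qquad u=0\ \text{ on }\partial\Omega,\qquad u(\cdot,0)=u_0,\tag{1.1}
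$$
where $q>p\ge2$, $0\le u_0\in W^{1,\infty}(\Omega)$ and $u_0=0$ on $\partial\Omega$. The domain is either a bounded interval, or a ball or an annulus of $\mathbb R^N$. In the last two cases $u_0$ is radial. Nonradial solutions are not treated.

For large data the gradient blows up on the boundary in finite time (GBU). The solution continues as a global viscosity solution [4, 7]. It may then take positive boundary values (loss of boundary conditions, LBC), recover the boundary condition, and blow up again.

When $p=2$, the rate $(T-t)^{-1/(q-2)}$ was obtained for time-increasing solutions in [12], and in several dimensions for a range of $q$ in [6]. The closest results to ours are those of Mizoguchi and Souplet, proved on an interval and indicated for radial solutions. In [16] they show that there are finitely many singular times and that every succession of classical and LBC phases occurs. In [17] they prove, using braid groups, that as $t\to T^-$ the GBU rate is $(T-t)^{-n/(q-2)}$ and the recovery rate is $(T-t)^n$. They also show that each integer $n\ge1$ occurs and that its parity decides the next phase. The rates as $t\to T^+$ are left aside in [17]. To our knowledge they are known only for a special class of solutions with $n=1$ [19].

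When $p>2$, Attouchi [2] established well-posedness in $W^{1,\infty}$ and showed that GBU takes place only on the boundary. The one-dimensional spatial profile is studied in [3], and single-point GBU in [5]. We know of no classification of the rates in this case, on either side of the blow-up time.

Our aim is to describe the whole boundary history of the solution, for every $p\ge2$. Fix a component $\Gamma$ of $\partial\Omega$, let $x$ be the distance to $\Gamma$, and write $u=u(x,t)$. We show in Section 3 that $u_x(0,t):=\lim_{x\to0}u_x(x,t)$ exists in $(-\infty,\infty]$ for $t>0$, and that it is infinite whenever $u(0,t)>0$.

**Definition 1.1.** A time $T>0$ is *singular* on $\Gamma$ if $u(0,T)=0$ and $u_x(0,T)=\infty$.

**Theorem 1.1.** *Let $u$ be the viscosity solution of (1.1). It has finitely many singular times on $\Gamma$. For each of them, $T$, there are an integer $n\ge1$, called its order, and $\lambda\ne0$ such that*
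$$
u(0,t)-\frac{p-1}{q-p}\,u_x(0,t)^{-(q-p)}=(\lambda+o(1))(t-T)^n\qquad\text{as }t\to T^\pm.\tag{1.2}
$$
*Moreover, as $(x,t)\to(0,T)$,*
$$
u_x(x,t)^{-(q-p+1)}=u_x(0,t)^{-(q-p+1)}+\Big(\frac{q-p+1}{p-1}+o(1)\Big)x .\tag{1.3}
$$

At each time, at most one term on the left of (1.2) is nonzero. On a side of $T$ where $\lambda(t-T)^n<0$, the boundary condition holds and
$$u_x(0,t)\sim\Big(\frac{p-1}{(q-p)|\lambda|}\Big)^{1/(q-p)}|t-T|^{-n/(q-p)}.$$
On a side where $\lambda(t-T)^n>0$, the condition is lost and $u(0,t)\sim|\lambda||t-T|^n$. Thus (1.2) gives the rates of blow-up, loss, recovery and regularization. The behavior before $T$ determines the behavior after $T$, including its constant. For $t\to T^+$ this is new also when $p=2$.

The next result identifies all possible histories. For $p=2$, the solutions with several singular times built in [16] lose at most two intersections with the singular steady state at each such time. It is suggested there that other cases should occur.

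**Theorem 1.2.** *Positive integers $n_1,\dots,n_m$ are the successive orders of all the singular times on $\Gamma$ of some solution of (1.1) if and only if $n_1+\dots+n_m$ is even. The initial datum can be taken smooth.*

Quantization does not depend on the form of (1.1). Consider
$$
u_t=A(x,u_x)u_{xx}+B(x,u_x),\qquad 0<x\le\ell,\tag{1.4}
$$
and set $A_0=A(0,\cdot)$, $B_0=B(0,\cdot)$. We assume:

**(H)** $A$ and $B$ are smooth and positive on $[0,\ell]\times[P_*,\infty)$ for some $P_*\ge1$, with $|A_x|\le CA$ and $|B_x|\le CB$. The functions $A_0,B_0$ are regularly varying at infinity, with indices $p-2\in\mathbb R$ and $q>0$. Finally,
$$J(P):=\int_P^\infty\frac{sA_0(s)}{B_0(s)}\,ds<\infty .$$

The last requirement is the failure of the Bernstein–Nagumo condition; see [10] for GBU in such equations. It implies $q\ge p$.

**Definition 1.2.** Let $I$ be a time interval. A solution $u\in C([0,\ell]\times I)\cap C^\infty((0,\ell]\times I)$ of (1.4) is a *layer solution* if:

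- $|u_t|\le M$ and $u_x\ge P_1\ge P_*$, where $B(x,P)\ge2M$ for $P\ge P_1$;
- $u(0,t)\ge0$, with equality whenever $u_x(0,t)<\infty$.

Such a solution is concave in $x$, so $u_x(0,t)\in[P_1,\infty]$ is defined. We put
$$h(t)=u(0,t)-J(u_x(0,t)),\qquad J(\infty)=0.$$

**Theorem 1.3.** *Assume (H). Let $u$ be a layer solution on $I=(T-\varepsilon,T+\varepsilon)$ or on $I=(T-\varepsilon,T]$, with $h(T)=0$. Suppose that*

*(a) $h$ does not vanish identically on any left neighborhood of $T$;*

*(b) $u_t(\cdot,T)$ does not vanish identically near $x=0$.*

*Then there are an integer $n\ge1$ and $\lambda\neq0$ such that $h(t)=(\lambda+o(1))(t-T)^n$ as $t\to T$ in $I$.*

**Remark 1.1.** Take $A=1$ and $B=P^2\log^kP$ with $k>1$. Then a GBU covered by the theorem satisfies $\log u_x(0,t)\sim c(T-t)^{-n/(k-1)}$. Radial graphs moving by mean curvature in an annulus satisfy (H) at the inner boundary, with $p=0$ and $q=1$, and the rate is $(T-t)^{-n}$. Exponential nonlinearities are not covered.

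Our method differs from that of [17]. We take the slope as independent variable, as in Crocco's transformation for boundary layers [18]. Then $u_t$ solves a linear equation of Bessel type outside a small hole. An iteration in the style of Caffarelli [9] shows that $u_t$ is either flat or asymptotic to one of the Laguerre modes, which also appear in [17]. To exclude flatness, we add to $u_t$ a solution of the same linear equation with too many zeros.

Section 2 proves Theorem 1.3. Sections 3 and 4 prove Theorems 1.1 and 1.2.

## 2. Proof of Theorem 1.3

In this section $u$ is a layer solution. The constants $C,c>0$ depend only on $A,B,M,\ell,P_1$ and on the integers and exponents being fixed. We write $f\asymp g$ for $cg\le f\le Cg$. The Schauder and Krylov–Safonov estimates [14] are used freely.

### 2.1. The slope as independent variable

Put $P_0(t)=u_x(0,t)$. Since $-u_{xx}=(B-u_t)/A$,
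$$
\int_{u_x(x,t)}^{P_0(t)}\frac{A_0}{B_0}\,ds\asymp x,\tag{2.1}
$$
and the ratio of the two sides tends to $1$ as $x\to0$ and $P_0\to\infty$. Hence $\int_{P_0(t)}^\infty A_0/B_0$ is a uniform limit of continuous functions of $t$, so $P_0$ and $h$ are continuous. Near a time when $P_0<\infty$, we have $u(0,t)=0$ and $u_x,u_{xx},u_t$ are bounded. Thus $u$ is smooth up to $x=0$ there.

Let $\nu=2q-p\ge q$, $b=1+1/\nu$ and $D=B_0^2/A_0$. Define
$$
e_0=1,\qquad e_k(P)=k\int_P^\infty(s-P)\frac{e_{k-1}(s)}{D(s)}\,ds,\qquad \xi(P)=b\,e_1(P),
$$
so that $De_k''=ke_{k-1}$. The function $D$ is regularly varying with index $\nu+2$. Karamata's theorem [8] and induction on $k$ give, as $P\to\infty$,
$$
\xi\sim\frac{P^2}{\nu^2D},\qquad -\xi'\sim\frac P{\nu D},\qquad e_k\sim\frac{\xi^k}{(b)_k},\qquad D|e_k'|\le CP\xi^{k-1},\tag{2.2}
$$
where $(b)_k=b(b+1)\cdots(b+k-1)$. Fix $0<\gamma<\min(1,q)/\nu$. By Potter's bounds [8],
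$$
\frac1P+\frac1{B_0(P)}\le C\xi(P)^\gamma,\qquad \frac P{P'}\le C\Big(\frac{\xi(P')}{\xi(P)}\Big)^\gamma\quad(P\le P').\tag{2.3}
$$
Regular variation also gives $P^2A_0/B_0\le CJ(P)\le C$.

Let $X(\cdot,t)$ be the inverse of $u_x(\cdot,t)$, and set $w(P,t)=u_t(X(P,t),t)$. By (2.1), $X\le CJ(P)/P\le C/P$. The function $u(X,t)-PX$ has $t$-derivative $w$ and $P$-derivative $-X$. Together with (1.4), this gives
$$
X_t=-w_P,\qquad X_P=-\frac{A(X,P)}{B(X,P)-w}.\tag{2.4}
$$
Differentiating the second identity in $t$, we obtain
$$
w_t=\frac{(B-w)^2}{A}\,(w_{PP}+Gw_P),\qquad G=\frac{A_x}{B-w}-\frac{AB_x}{(B-w)^2}.
$$
Here $(B-w)^2/A=D\,(1+O(\xi^\gamma))$ and $|G|\le CA_0/B_0\le CP^{-2}$.

From now on we use $\xi$ in place of $P$. Set $\xi_0(t)=\xi(P_0(t))$, with $\xi(\infty)=0$. By (2.1), there is a fixed $\rho>0$ such that $w$ is defined for $\xi_0(t)<\xi\le\rho$. There it solves
$$
\mathcal Lw:=w_t-\alpha\,\xi w_{\xi\xi}-\beta w_\xi=0,\qquad w=0\ \text{ on }\{\xi=\xi_0(t)>0\}.\tag{2.5}
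$$
The coefficients are smooth up to the curve $\{\xi=\xi_0(t)>0\}$. By (2.2), $\alpha\to1$ and $\beta\to b$ uniformly as $\xi\to0$. We regard $\mathcal L$ as a given linear operator.

The hole $\{\xi\le\xi_0\}$ is small. Indeed, $\xi_0\le b\int_{P_0}^\infty s\,ds/D\le C\xi_0^\gamma|h|$ by (2.3), so
$$
\xi_0(t)\le C|h(t)|^{1+\gamma}.\tag{2.6}
$$

The functions $H_j=\sum_{k=0}^j\binom jkt^{j-k}e_k$ solve $\partial_tH_j=D\,\partial_P^2H_j$. Therefore $\mathcal LH_0=0$, and (2.2)–(2.3) give
$$
|\mathcal LH_j|\le C(\xi+|t|)^{j-1+\gamma},\qquad r^{-j}H_j(r\xi,rt)\to H_j^0:=\sum_{k=0}^j\binom jk\frac{t^{j-k}\xi^k}{(b)_k}\quad(r\to0).\tag{2.7}
$$
The convergence is uniform on bounded sets. Up to a factor, $H_j^0$ is the only homogeneous polynomial of degree $j$ solving
$$
V_t=\xi V_{\xi\xi}+bV_\xi.\tag{2.8}
$$
Moreover, $H_j^0(\cdot,-1)$ is a multiple of the Laguerre polynomial $L_j^{(b-1)}$, so it has $j$ simple positive zeros.

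### 2.2. Recovering $h$ from $w$

Let $X_*$ solve $X_*'=-(A/B)(X_*,P)$ with $X_*(\infty)=0$. It exists for large $P$ by contraction, because $|\partial_x(A/B)|\le CA_0/B_0$ is integrable. Its inverse is the slope of the singular steady state $U$, normalized by $U(0)=0$. We decrease $\rho$ so that $X_*$ is defined for $\xi\le\rho$.

By (2.4), $X-X_*$ solves a linear differential equation in $P$, whose solution is
$$
(X-X_*)(P)=-\mathcal E(P,P_0)X_*(P_0)+\int_P^{P_0}\mathcal E(P,s)\frac{A\,w}{B(B-w)}\,ds.\tag{2.9}
$$
Here $\mathcal E$ is the integrating factor, and $|\log\mathcal E(P,s)|\le C\int_P^\infty A_0/B_0$.

**Lemma 2.1.** *(i) If $\xi_0<\xi\le\rho$ between the times $t_1$ and $t_2$, then*
$$
\Big|h(t_2)-h(t_1)-\int_{t_1}^{t_2}w(\xi,t)\,dt\Big|\le C\sum_{i=1}^2\Big[\Big(\frac{\xi_0(t_i)}\xi\Big)^\gamma|h(t_i)|+\int_{\xi_0(t_i)}^\xi|w(\eta,t_i)|\,d\eta\Big].
$$
*(ii) If $d:=|h(t_1)|+M|t_2-t_1|$ is small enough, then $|h(t_2)|\le2d$.*

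**Proof.** (i) Set $\psi=u(X,t)-PX-\int_P^\infty X_*$. Then $\psi_t=w$ and
$$
\psi=u(0,t)-\int_{P_0}^\infty X_*\,ds+\int_P^{P_0}(X-X_*)\,ds.
$$
Insert (2.9). If $P_0<\infty$, we have $\int_P^{P_0}\mathcal E(s,P_0)\,ds=P_0+O(P)$ and $X_*(P_0)\le CJ(P_0)/P_0$. Also,
$$
P_0X_*(P_0)+\int_{P_0}^\infty X_*\,ds=\int_{P_0}^\infty s\,\frac AB(X_*,s)\,ds=J(P_0)\big(1+O(1/P_0)\big).
$$
If $P_0=\infty$, these terms are absent. In both cases,
$$|\psi-h|\le C|h|\frac P{P_0}+C\int_P^{P_0}\frac{s|w|}D\,ds.$$
Since $s/D\asymp|\xi'(s)|$, the assertion follows from (2.3).

(ii) Let $\bar h$ be the maximum of $|h|$ between $t_1$ and $t_2$. If $\bar h$ is small and positive, (2.6) allows $\xi=\bar h^{1+\gamma/2}$ in (i). This yields $\bar h\le d+C\bar h^{1+\gamma^2/2}$, and we conclude by continuity of $h$. ∎

### 2.3. Expansions for the linear equation

Take $T=0$. In this subsection we assume only that
$$
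\xi_0(t)\le C|t|^{1+\gamma}\quad\text{near }t=0.\tag{2.10}
$$
This holds if $h(0)=0$, by (2.6) and Lemma 2.1(ii). It holds trivially if $h(0)>0$.

Fix $0<\sigma<\min(1,b-1)$ and put $\omega=\gamma\sigma/2$. Decreasing $\rho$, we have $\beta-(1+\sigma)\alpha\ge c_1>0$. Then $\xi^{-\sigma}$ and $(\xi+c_1(t-t_1))^{-\sigma}$, $t\ge t_1$, are supersolutions. By adding small multiples of $\xi^{-\sigma}$, we see that the maximum principle holds for bounded functions with no condition on $\{\xi=0\}$.

Let $I_r$ denote either $(-r,r)$ throughout or $(-r,0]$ throughout. Set
$$
\mathcal D_r=\{\xi_0(t)<\xi<r,\ t\in I_r\},\qquad \|W\|_r=\sup_{\mathcal D_r}(\xi/r)^\sigma|W|.
$$
A *solution* means a bounded solution of (2.5), including its boundary condition.

Let $\mathcal P_k$ be the span of $H_0,\dots,H_k$. For $\Pi=\sum c_jH_j\in\mathcal P_k$, put $|\Pi|_r=\sum|c_j|r^j$. By (2.7), for small $r$,
$$|\Pi|_r\asymp\|\Pi\|_r\asymp\sup_{\mathcal D_r}|\Pi|.$$

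**Lemma 2.2.** *Let $V$ solve (2.8) in $(0,1)\times I_{3/4}$, with $|V|\le1$. For each $k$ there are $c_0,\dots,c_k$, bounded by $C$, such that $|V-\sum c_jH_j^0|\le C\theta^{k+1}$ in $(0,\theta)\times I_\theta$ for $\theta\le1/4$.*

**Proof.** Interior estimates at scale $\xi$ give $|V_\xi|\le C/\xi$ in a slightly smaller cylinder, with initial time $t_1$. The function $V_\xi$ solves (2.8) with $b+1$ in place of $b$. That equation has the supersolutions
$$C'(\xi+(b-1)(t-t_1))^{-1}+\epsilon\xi^{-b}.$$
Since $b>1$, we may compare and let $\epsilon\to0$. This bounds $V_\xi$ in a smaller cylinder. Repeating the argument bounds all $\xi$-derivatives in $(0,1/4)\times I_{1/4}$, and the equation then bounds all other derivatives. The homogeneous parts of the Taylor series at the origin solve (2.8), so they are multiples of the $H^0_j$. ∎

**Lemma 2.3.** *Let $0<\kappa<k+1$. There is $\theta\in(0,1/4)$ such that the following holds for small $r$. If $W$ is a solution in $\mathcal D_r$, $\Pi\in\mathcal P_k$ and $E=\|W-\Pi\|_r+r^\omega|\Pi|_r$, then some $\Pi'\in\mathcal P_k$ satisfies*
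$$|\Pi'-\Pi|_r\le CE,\qquad\|W-\Pi'\|_{\theta r}\le\theta^\kappa E.$$

**Proof.** We argue by compactness. Take any sequence of such data with $r_i\to0$ and $E_i>0$, allowing the layer solution to vary. Set $V_i=(W_i-\Pi_i)(r_i\xi,r_it)/E_i$.

We have $\xi^\sigma|V_i|\le1$. By (2.7) and (2.10), there are $\delta_i\to0$ such that the rescaled operator applied to $V_i$ is bounded by $\delta_i$, and $\xi^\sigma|V_i|\le\delta_i$ on the boundary of the hole. The maximum principle gives
$$
|V_i|\le C(\xi+c_1(t+1))^{-\sigma}+\delta_i(\xi^{-\sigma}+t+1).
$$
The rescaled holes shrink to $\{\xi=0\}$. Hence a subsequence converges, locally uniformly for $\xi>0$, to a solution $V$ of (2.8) with $|V|\le C$ for $t\ge-3/4$. The displayed bound also shows that $\xi^\sigma|V_i-V|\to0$ uniformly for $\xi,|t|\le1/2$.

Choose $\theta$ beforehand so that the error in Lemma 2.2 for such a $V$ is at most $\theta^\kappa/2$. Then $\Pi_i'=\Pi_i+E_i\sum c_jr_i^{-j}H_j$ has the required properties for large $i$. So no sequence of counterexamples exists. ∎

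We say that $W$ has *order at least $j$* if $\|W\|_r=O(r^j)$ as $r\to0$. It is *flat* if this holds for all $j$. Every solution has order at least $0$.

**Proposition 2.1.** *Let $j\ge0$, and let $r_0$ be small depending on $j$. Let $W$ be a solution in $\mathcal D_{r_0}$ of order at least $j$, and put $\Theta=\sup_{\mathcal D_{r_0}}|W|$. There is a unique number $c_j(W)$ such that*
$$
|c_j(W)|\,r_0^j\le C\Theta,\qquad\|W-c_j(W)H_j\|_r\le C\Theta(r/r_0)^{j+\omega}\quad(r\le r_0).
$$
*If $c_j(W)=0$, then $W$ has order at least $j+1$.*

**Proof.** We first prove the following claim. Suppose that $\|W\|_r\le C\Theta(r/r_0)^\kappa$ for $r\le r_0$, with $\kappa\ge0$. Let $\kappa'\in(\kappa,\kappa+\omega]$ be a noninteger. Then
$$\|W-\Pi\|_r\le C\Theta(r/r_0)^{\kappa'},\qquad|\Pi|_{r_0}\le C\Theta,$$
for a combination $\Pi$ of those $H_l$ with $\kappa\le l<\kappa'$.

Let $k=\lfloor\kappa'\rfloor$. Apply Lemma 2.3 repeatedly with an exponent $\kappa''\in(\kappa',k+1)$, at the radii $r_i=\theta^ir_0$, starting from $\Pi_0=0$. Since $|\Pi_i|_{r_i}\le C(\|W-\Pi_i\|_{r_i}+\|W\|_{r_i})$, the corresponding quantities $E_i$ satisfy
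$$
E_{i+1}\le(1+Cr_0^\omega)\theta^{\kappa''}E_i+C\Theta\theta^{i(\kappa+\omega)}.
$$
For small $r_0$ it follows that $E_i\le C\Theta\theta^{i\kappa'}$. The same bound holds for $|\Pi_{i+1}-\Pi_i|_{r_i}$. As $k<\kappa'$, the $\Pi_i$ converge to some $\Pi$, with $|\Pi-\Pi_i|_{r_i}\le C\Theta\theta^{i\kappa'}$. This gives the estimate at the radii $r_i$, and hence at all radii. The terms with $l<\kappa$ vanish because $|\Pi|_r=O(r^\kappa)$. The claim is proved.

We now use induction on $j$, starting from $\|W\|_r\le\Theta$. If $\|W\|_r\le C\Theta(r/r_0)^j$, the claim with $\kappa'=j+\omega$ gives the stated estimate. If $c_j(W)=0$, finitely many further applications, with $\Pi=0$, bring the exponent above $j+1-\omega/2$. One more application gives $\|W\|_r\le C\Theta(r/r_0)^{j+1}$. ∎

**Proposition 2.2.** *Let $h(0)=0$ and $n\ge1$. Let $r_0$ be small and $\Theta=\sup_{\mathcal D_{r_0}}|w|$. Then $h(t)=O(|t|^n)$ if and only if $w$ has order at least $n-1$. In that case $\lambda=c_{n-1}(w)/n$ satisfies*
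$$
|\lambda|r_0^n\le C\Theta r_0,\qquad|h(t)-\lambda t^n|\le C\Theta r_0(|t|/r_0)^{n+\epsilon}\quad(t\in I_{cr_0}),
$$
*for a fixed $\epsilon>0$. If $\lambda=0$, then $h(t)=O(|t|^{n+1})$.*

**Proof.** Suppose that $w$ has order at least $n-1$. Put $s=|t|/r_0$, $\eta=s^{\omega/2}$ and $\xi=\eta|t|$. By (2.10), $\xi_0/\xi\le Cs^{\gamma-\omega/2}$ between the times $0$ and $t$. Proposition 2.1 at radius $2|t|$ gives
$$
\int_0^tw(\xi,t')\,dt'=\lambda t^n+O\big(\Theta r_0s^n(\eta+s^\omega\eta^{-\sigma})\big).
$$
It also gives $\int_{\xi_0}^\xi|w|\le C\Theta r_0s^n\eta^{1-\sigma}$ at the times $0$ and $t$. The estimate now follows from Lemma 2.1(i).

If $w$ does not have order at least $n-1$, then $c_j(w)\ne0$ for some $j<n-1$. The case just treated shows that $h\sim c_j(w)t^{j+1}/(j+1)$, which is not $O(|t|^n)$. The last assertion follows from Proposition 2.1. ∎

### 2.4. The order is finite

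By Propositions 2.1 and 2.2, Theorem 1.3 follows once we show that $w$ is not flat. Assume that it is flat. From here on we use only $t\le T=0$.

**STEP 1. Counting zeros.** Let $W$ be a solution, continuous up to $\xi=r$, with $W(r,t)\ne0$ on $[t_1,0]$. Then the number of sign changes of $W(\cdot,t)$ in $(\xi_0(t),r]$ is nonincreasing on $[t_1,0]$. This is the classical Sturm argument [15]. In any time strip, the maximum principle forces each component of $\{W\ne0\}$ to meet the initial slice, and disjoint paths in a planar strip keep their order.

Suppose that $w(r,0)\ne0$. Call a time $t<0$ *good for $r$* if:

- $w(r,\cdot)\ne0$ on $[t,0]$;
- $w(\cdot,t)$ has finitely many zeros in $(\xi_0(t),r]$, all simple;
- either $\xi_0(t)>0$ and $w_\xi(\xi_0(t),t)\ne0$, or $\xi_0(t)=0$ and $w(0^+,t)\ne0$.

We claim that good times accumulate at $0$.

Where $h<0$, the function $h$ is smooth. Since $P_0'=u_{xx}w_P$ at $x=0$, the condition $h'\ne0$ is equivalent to $w_\xi\ne0$ on the boundary of the hole.

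Where $h>0$, apply Proposition 2.1 with $j=0$, centered at each such time, at radius $2\xi$. It shows that $w(\xi,t)$ converges as $\xi\to0$, locally uniformly in $t$. Lemma 2.1(i) then gives $h'=w(0^+,\cdot)$, which is continuous.

By (a) and $h(0)=0$, open intervals on which $hh'\ne0$ accumulate at $0$. On a short subinterval, $w$ has no zeros in $\{\xi_0(t)<\xi\le\xi_1\}$ for some fixed $\xi_1>\sup\xi_0$. We now use Angenent's theorem [1]. For a smooth parabolic equation on a rectangle with nonvanishing lateral values, the number of zeros is finite and drops at each multiple zero. Applied on $[\xi_1,r]$, it proves the claim.

By (b), we can fix a small $r_1$ with $w(r_1,0)\neq0$, and a good time for $r_1$. Let $Z$ be the number of zeros of $w$ at that time. At all later times, $w$ has at most $Z$ sign changes in $(\xi_0,r_1]$. Put $k=Z+1$.

**STEP 2. A solution with leading term $H_k$.** Let $r<r_1$ be small, with $w(r,0)\ne0$. Choose $\bar\xi=Cr^{1+\gamma}$ larger than $\xi_0$ on $[-r,0]$. Let $\chi(\xi)$ be a cutoff equal to $0$ below $\bar\xi$ and to $1$ above $2\bar\xi$.

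For $\Pi\in\mathcal P_k$, let $W$ be the solution in $\mathcal D_r$ with parabolic boundary values $\chi\Pi$. It is obtained by solving in $\mathcal D_r\cap\{\xi>\delta\}$ and letting $\delta\to0$. It is smooth up to $\{\xi=\xi_0>0\}$ and depends linearly on $\Pi$. By (2.7) and the maximum principle,
$$
|W|\le C|\Pi|_r,\qquad|W-\Pi|\le C|\Pi|_r\big(r^{\gamma-1}(t+r)+(\bar\xi/\xi)^\sigma\big).
$$
Consequently, for $0<\theta<1$,
$$\|W\|_{\theta r}\ge(c\theta^k-C\theta^{-\sigma}r^{\gamma\sigma})|\Pi|_r.$$
If $W$ has order at least $k+1$, Proposition 2.1 gives $\|W\|_{\theta r}\le C\theta^{k+1}|\Pi|_r$. Choose $\theta$ small and then $r$ small. The two bounds are then incompatible unless $\Pi=0$.

The space $\mathcal P_k$ has dimension $k+1$. We may therefore impose the $k$ successive linear conditions $c_0(W)=\dots=c_{k-1}(W)=0$ and keep $\Pi\ne0$. The resulting solution $\tilde w$ has order at least $k$, and $c_k(\tilde w)\ne0$.

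**STEP 3. Contradiction.** Take a good time $t_1$ for $r$, close to $0$. Near $\xi_0(t_1)$ we have $|\tilde w(\cdot,t_1)|\le C'|w(\cdot,t_1)|$, and the other zeros of $w(\cdot,t_1)$ are simple. So for some small $\delta>0$, the function $w+\delta\tilde w$ has at most $Z$ sign changes at time $t_1$ and does not vanish on $\{r\}\times[t_1,0]$. By Step 1, it has at most $Z$ sign changes at all later times.

On the other hand, $w$ is flat. Hence, for every $\eta>0$,
$$
s^{-k}(w+\delta\tilde w)(s\eta,-s)\to\delta c_k(\tilde w)H_k^0(\eta,-1)\qquad\text{as }s\to0^+.
$$
The limit changes sign $k=Z+1$ times. This contradiction proves Theorem 1.3. ∎

## 3. Singular times: proof of Theorem 1.1

We use the following facts from [4], and from [7] when $p=2$. Problem (1.1) has a unique viscosity solution $u\in C(\overline\Omega\times[0,\infty))$. It is nonnegative, and the subsolution inequality holds in the viscosity sense at boundary points where $u>0$. Starting from a time when it vanishes on $\partial\Omega$, it obeys the comparison principle with continuous sub- and supersolutions. By uniqueness, it is radial when $u_0$ is.

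For a short time, $u$ is the Lipschitz solution of [2]. Indeed, that solution is a uniform limit of classical solutions of regularized problems, so it is a viscosity solution.

Let $\mathsf m(x)$ be the $(N-1)$-th power of the radius at distance $x$ from $\Gamma$, with $\mathsf m=1$ on an interval. Where $u_x>0$, the equation is (1.4) with
$$A=(p-1)P^{p-2},\qquad B=P^q+(\mathsf m'/\mathsf m)P^{p-1}.$$
Condition (H) holds near $\Gamma$, and $J(P)\sim\frac{p-1}{q-p}P^{p-q}$.

**STEP 1. Lipschitz continuity in time.** Fix a small $t_0>0$ such that $\nabla u$ is bounded on $[0,2t_0]$. We claim that
$$\|u(t+s)-u(t)\|_\infty\le Ms\qquad\text{for }t\ge t_0,\ s>0.$$
By comparison, it suffices to prove this for $t=t_0$ and small $s$. If $p=2$, it follows from classical regularity.

If $p>2$, we use the scaling of [2]. For $a$ near $1$, the function $u_a=a^{1/(p-2)}u(\cdot,at)$ solves the equation on $[0,t_0]$ with an error $O(|a-1|)$. Comparison with $u_a\pm C|a-1|(1+t)$ gives $|u_a-u|\le C|a-1|$. The claim follows.

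**STEP 2. Regularity of the slope.** Fix $t>t_0$ and let $v=u(\cdot,t)$. Penalizing test functions by $(s-t)^2/\epsilon$ and using Step 1, we find
$$
-M\le\Delta_pv+|\nabla v|^q\le M\tag{3.1}
$$
in the viscosity sense. The left inequality also holds at boundary points where $v>0$.

For continuous $f$, viscosity sub- and supersolutions of $-\Delta_pv=f$ are weak ones [13]. Thus $F=|v_x|^{p-2}v_x$ satisfies $(\mathsf mF)_x\le M\mathsf m$. This shows that $F(0^+)\in(-\infty,\infty]$ exists. Since $v$ is bounded, it also shows that $F$ is locally bounded, uniformly in $t$, away from the boundary and from the center of the ball.

Applying [13] to both inequalities in (3.1), we see that $F$ is locally Lipschitz and that (3.1) holds almost everywhere. Hence
$$\Phi(x,t)=\int_0^{F(x,t)}\frac{ds}{1+|s|^{q/(p-1)}}$$
is bounded and Lipschitz in $x$, up to the boundary and away from the center, uniformly in $t$. Since $u$ is continuous, the Arzelà–Ascoli theorem shows that $\Phi$ is jointly continuous.

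Where $u_x\ne0$, both $u_{xx}$ and $u_t$ are locally bounded. So $u$ is smooth there, and it is analytic in $x$ [11].

Suppose that $v(0)>0$ and $v_x(0)<\infty$. Fix $K>|v_x(0)|$. For every $K'$, the function $v(0)+Kx-K'x^2$ touches $v$ locally from above on $\Gamma$. This contradicts (3.1) for large $K'$. Thus $u(0,t)>0$ implies $u_x(0,t)=\infty$.

The continuity of $\Phi$ now shows that the set of singular times is closed, and that $u$ is a layer solution near each singular time.

**STEP 3. Large times.** If $u_x(0,t)=\infty$, the Lipschitz bound on $\Phi$ gives $u_x\ge1$ on a fixed interval $(0,c)$. Therefore
$$
u_x(0,t)=\infty\quad\Longrightarrow\quad u(c,t)\ge c.\tag{3.2}
$$
We show that $u(t)\to0$ uniformly, by a barrier argument in the spirit of [20]. Denote the points of $\Omega$ by $y$, and let $\varphi=1-e^{-(y_1+R)}$, where $\Omega\subset\{|y_1|<R\}$. For small $\epsilon>0$,
$$-\Delta_p(\epsilon\varphi)-|\nabla(\epsilon\varphi)|^q\ge c_\epsilon>0.$$
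So $(\|u_0\|_\infty-c_\epsilon t)_++\epsilon\varphi$ is a supersolution, and $u\le\epsilon$ for large $t$. By (3.2), $u_x(0,t)<\infty$ for large $t$.

**STEP 4. Condition (b) holds at each singular time $T$.** Suppose not. By analyticity, $u_t(\cdot,T)$ vanishes on the maximal interval $(0,x_1)$ on which $F(\cdot,T)>0$. Put $\vartheta=q/(p-1)>1$. Integrating $(\mathsf mF)_x=-\mathsf mF^\vartheta$ from $F(0^+)=\infty$ gives
$$(\mathsf mF)^{1-\vartheta}=(\vartheta-1)\int_0^x\mathsf m^{1-\vartheta}.$$
Thus $F$ cannot reach $0$ inside the domain, and $x_1$ is the far end.

In an interval or an annulus, $u(\cdot,T)$ is then positive with finite slope on the other boundary component. This contradicts Step 2.

In a ball, $\mathsf m$ is decreasing, so the formula gives $F\ge c>0$. Hence $v(y)\le v(0)-c'|y|$ near the center. There $v$ can be touched from above with a fixed nonzero gradient and an arbitrarily negative Hessian. This contradicts (3.1).

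**STEP 5. Conclusion.** A singular time at which (1.2) holds is isolated among singular times. Suppose that (1.2) fails at some singular times, and let $T$ be their infimum. Then $T$ is singular and $T>t_0$. Moreover, (1.2) fails at $T$, since otherwise $T$ would be isolated.

All earlier singular times are isolated, so (a) holds at $T$. By Step 4 and Theorem 1.3, (1.2) holds at $T$, a contradiction.

The set of singular times is therefore closed, bounded and discrete, hence finite. Finally, (1.3) follows from the sharp form of (2.1). ∎

## 4. Prescribed orders: proof of Theorem 1.2

Every nonsingular time belongs to exactly one of the open sets $\{u(0,t)>0\}$ and $\{u_x(0,t)<\infty\}$. Small times and large times belong to the second. By (1.2), the solution passes from one set to the other exactly at the singular times of odd order. So the sum of the orders is even.

Conversely, suppose that $n=n_1+\dots+n_m$ is even. We start the solution at time $-\tau$, with $\tau$ small. All constants, and all $o(1)$ terms as $\tau\to0$, are uniform in the parameter $\mu$ introduced below.

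**STEP 1. A family of initial data.** Fix $-\frac12<s_1<\dots<s_m<\frac12$, and let $\pi(s)=-\prod_l(s-s_l)^{n_l}$. Let $\mu=(\mu_{l,i})$, with $1\le l\le m$ and $0\le i<n_l$, range over $Q=[-\delta,\delta]^n$. Define the polynomial $\pi_\mu$ by
$$\deg(\pi_\mu-\pi)<n,\qquad\pi_\mu^{(i)}(s_l)=i!\,\mu_{l,i}.$$
All roots of $\pi$ are real and lie in $(-1,1)$. So for small $\delta$ we have $\pi_\mu(-1)\le-c$, and $\pi_\mu^{(k)}(1)\le-c$ for $0\le k\le n$. Put
$$\Pi(\xi,t)=\sum_{k=0}^{n-1}\tau^{n-1-k}\pi_\mu^{(k+1)}(t/\tau)\frac{e_k}{k!}.$$
This is a combination of the functions $\tau^{n-1-j}H_j$, $j<n$, with bounded coefficients.

Define $P^\circ$ by $J(P^\circ)=-\tau^n\pi_\mu(-1)$. Let $\chi$ be a smooth cutoff equal to $0$ on $[0,2]$ and to $1$ on $[3,\infty)$. Let $v$ solve
$$
A(x,v')v''+B(x,v')=\chi\Big(\frac{\xi(v')}{\xi(P^\circ)}\Big)\Pi(\xi(v'),-\tau),\qquad v(0)=0,\quad v'(0)=P^\circ.
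$$
The right side is uniformly bounded while $\xi(v')\le1$. By the computation leading to (2.1), $v$ exists with large slope on a fixed small interval $[0,\ell]$, and it is uniformly bounded in $C^2([\ell/2,\ell])$.

Set $u_0=\zeta v$, where the cutoff $\zeta(x)\in[0,1]$ equals $1$ for $x\le\ell/2$ and $0$ for $x\ge\ell$. Then $u_0$ is smooth and nonnegative, and it depends continuously on $\mu$. Moreover, $|\Delta_pu_0+|\nabla u_0|^q|\le M$ uniformly.

Let $u$ be the solution with $u(\cdot,-\tau)=u_0$. Comparison with $u_0\pm M(t+\tau)$, and then with time translates, gives $|u_t|\le M$. In particular, $|u-u_0|\le2M\tau$ for $|t|\le\tau$. By (3.2), any other boundary component keeps a finite slope during this time.

By the Lipschitz bound on $\Phi$, $u_x$ is close to $v'$ on compact subsets of $(0,\ell/2]$. Since $u_x$ decreases in $x$ wherever it is large, $u$ is a layer solution on $[0,\ell']\times[-\tau,\tau]$ for a fixed $\ell'\le\ell/2$. It is smooth up to the corner $(0,-\tau)$, because $u_0$ is stationary near $\Gamma$.

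**STEP 2. Behavior for $|t|\le\tau$.** Let $\bar\xi=3\max_{|t|\le\tau}\xi_0(t)$. By Lemma 2.1(ii) and (2.6), $\bar\xi\le C\tau^{1+\gamma}$. By (2.7),
$$|\Pi|\le C(\xi+\tau)^{n-1},\qquad|\mathcal L\Pi|\le C(\xi+\tau)^{n-2+\gamma}.$$
For $a\ge0$ and $K$ large depending on $a$,
$$\mathcal L\big[e^{K(t+\tau)/\tau}(\xi+\tau)^a\big]\ge(\xi+\tau)^{a-1}.$$
We use these barriers with $a=n-1$ and $a=n-1+\gamma$, together with $\xi^{-\sigma}$. On $\xi=\rho$ we only need $|w|\le M$. The maximum principle gives
$$
|w|\le C(\xi+\tau)^{n-1},\qquad|w-\Pi|\le C(\xi+\tau)^{n-1+\gamma}+C\tau^{n-1}(\bar\xi/\xi)^\sigma.\tag{4.1}
$$
Apply Lemma 2.1(i) with $t_1=-\tau$ and $\xi=\tau^{1+\gamma/2}$. We obtain
$$
g_\mu(s):=\tau^{-n}h(\tau s)=\pi_\mu(s)+o(1)\qquad\text{uniformly on }[-1,1].\tag{4.2}
$$
For fixed $\tau$ and $s$, $g_\mu(s)$ is continuous in $\mu$. Indeed, $u$ depends continuously on $\mu$ by comparison, and so does $\Phi$ by equicontinuity.

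**STEP 3. Choice of $\mu$.** For $0\le i\le n_l$, let $Q_{l,i}$ be the set of $\mu\in Q$ such that $g_\mu(s)=O(|s-s_l|^i)$ as $s\to s_l$. Thus $Q_{l,0}=Q$. Put $\lambda_{l,0}=g_\mu(s_l)$.

For $i\ge1$, apply Proposition 2.2 at the time $\tau s_l$, with $r_0=\tau/4$. By (4.1), $\Theta\le C\tau^{n-1}$. We get bounded functions $\lambda_{l,i}$ on $Q_{l,i}$ such that
$$
|g_\mu(s)-\lambda_{l,i}(\mu)(s-s_l)^i|\le C|s-s_l|^{i+\epsilon}\qquad(|s-s_l|\le c).\tag{4.3}
$$
Each $\lambda_{l,i}$ is continuous on $Q_{l,i}$, being a uniform limit of continuous functions. By Lemma 2.1(ii) and Proposition 2.2,
$$Q_{l,i+1}=\{\mu\in Q_{l,i}:\lambda_{l,i}(\mu)=0\}.$$
Hence all these sets are closed.

Pass to the limit in (4.3) along any sequence $\tau\to0$ for which $\mu$ and $\lambda_{l,i}$ converge, using (4.2). This shows that
$$
\lambda_{l,i}(\mu)=\pi_\mu^{(i)}(s_l)/i!+o(1)\qquad\text{uniformly on }Q_{l,i}.\tag{4.4}
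$$
For $i=0$, this is (4.2) itself.

For $i<n_l$, the function $\mu_{l,i}-\lambda_{l,i}(\mu)$ is therefore $o(1)$ on $Q_{l,i}$. By Tietze's theorem it extends to a continuous function $f_{l,i}$ on $Q$ with the same bound; we take $0$ if $Q_{l,i}$ is empty. For small $\tau$, the map $f=(f_{l,i})$ sends $Q$ into itself. By Brouwer's theorem it has a fixed point $\mu$, and $\mu=o(1)$.

At this point, $\mu\in Q_{l,i}$ implies $\lambda_{l,i}(\mu)=0$, and hence $\mu\in Q_{l,i+1}$. By induction, $\mu\in Q_{l,n_l}$ for every $l$. By (4.4),
$$\lambda_{l,n_l}(\mu)\to\pi^{(n_l)}(s_l)/n_l!\ne0.$$
So $\tau s_l$ is a singular time of order $n_l$. By (4.3), $g_\mu$ has no other zero within a fixed distance of $s_l$. By (4.2), it has no zero elsewhere in $[-1,1]$.

**STEP 4. There is no later singular time.** Since $\pi_\mu^{(k)}(1)\le-c$, we have $\Pi(\xi,\tau)\le-c(\xi+\tau)^{n-1}$. Then (4.1) gives
$$w(\xi,\tau)<0\qquad\text{for }K\bar\xi\le\xi\le\rho',$$
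with $K$ large and $\rho'>0$ small, both fixed.

By (4.2), $-h(\tau)\asymp\tau^n\asymp\max_{|t|\le\tau}|h|$. Since $J$ and $\xi$ behave like powers of $P$, it follows that $\bar\xi\le C\xi_0(\tau)$.

Now consider (2.9) at $t=\tau$. Its first term is at most $-c\tau^n/P_0$. The integrand can be positive only where $\xi\le K\bar\xi$, and that region contributes at most
$$C\tau^{n-1}\xi_0/P_0=o(\tau^n/P_0).$$
Therefore $X<X_*$ for $\xi\le\rho'$. This means that $u_x(\cdot,\tau)<U'$ on a fixed interval $(0,x_1]$.

As $\tau\to0$, the function $v$ converges uniformly on $[0,\ell]$ to the solution $v_0$ of
$$Av_0''+B=-n\,e_{n-1}(v_0'),\qquad v_0(0)=0,\quad v_0'(0)=\infty.$$
This follows from continuous dependence in the second equation of (2.4). The right side is negative, so (2.9) gives $v_0<U$ on $(0,\ell]$. Since $u(\cdot,\tau)\le u_0+2M\tau$, for small $\tau$ we obtain
$$u(\cdot,\tau)\le U-c\ \text{ on }[x_1,\ell],\qquad u(\cdot,\tau)\le2M\tau\ \text{ for }x\ge\ell.$$

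Fix such a $\tau$. Let $V$ be the steady state with $V(0)=0$ and $V'(0)=\bar P<\infty$. As $\bar P\to\infty$, $V$ tends to $U$ uniformly on $[0,\ell]$ and in $C^1_{\rm loc}((0,\ell])$. Because $P_0(\tau)$ is finite, for large $\bar P$ we have $u_x(\cdot,\tau)\le V'$ on $(0,x_1]$. Consequently,
$$u(x,\tau)\le V(\min(x,\ell))\qquad\text{in all of }\Omega.$$
The right side is a stationary viscosity supersolution, so this bound persists for $t\ge\tau$. Hence $u_x(0,t)\le\bar P$ for all $t\ge\tau$. The singular times on $\Gamma$ are exactly $\tau s_1,\dots,\tau s_m$, with orders $n_1,\dots,n_m$. ∎

## References

1. S. Angenent, *The zero set of a solution of a parabolic equation*, J. Reine Angew. Math. 390 (1988).
2. A. Attouchi, *Well-posedness and gradient blow-up estimate near the boundary for a Hamilton–Jacobi equation with degenerate diffusion*, arXiv:1201.3566.
3. A. Attouchi, *Boundedness of global solutions of a p-Laplacian evolution equation with a nonlinear gradient term*, arXiv:1209.5023.
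4. A. Attouchi, G. Barles, *Global continuation beyond singularities on the boundary for a degenerate diffusive Hamilton–Jacobi equation*, J. Math. Pures Appl. 104 (2015); arXiv:1311.3593.
5. A. Attouchi, Ph. Souplet, *Single point gradient blow-up on the boundary for a Hamilton–Jacobi equation with p-Laplacian diffusion*, arXiv:1404.5386.
6. A. Attouchi, Ph. Souplet, *Gradient blow-up rates and sharp gradient estimates for diffusive Hamilton–Jacobi equations*, arXiv:1912.00626.
7. G. Barles, F. Da Lio, *On the generalized Dirichlet problem for viscous Hamilton–Jacobi equations*, J. Math. Pures Appl. 83 (2004).
8. N. Bingham, C. Goldie, J. Teugels, *Regular Variation*, Cambridge University Press, 1987.
9. L. Caffarelli, *Interior a priori estimates for solutions of fully non-linear equations*, Ann. of Math. 130 (1989).
10. M. Fila, G. Lieberman, *Derivative blow-up and beyond for quasilinear parabolic equations*, Differential Integral Equations 7 (1994).
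11. A. Friedman, *On the regularity of the solutions of nonlinear elliptic and parabolic systems of partial differential equations*, J. Math. Mech. 7 (1958).
12. J.-S. Guo, B. Hu, *Blowup rate estimates for the heat equation with a nonlinear gradient source term*, Discrete Contin. Dyn. Syst. 20 (2008).
13. V. Julin, P. Juutinen, *A new proof for the equivalence of weak and viscosity solutions for the p-Laplace equation*, Comm. Partial Differential Equations 37 (2012); arXiv:1104.2197.
14. G. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.
15. H. Matano, *Nonincrease of the lap-number of a solution for a one-dimensional semilinear parabolic equation*, J. Fac. Sci. Univ. Tokyo 29 (1982).
16. N. Mizoguchi, Ph. Souplet, *Singularity formation and regularization at multiple times in the viscous Hamilton–Jacobi equation*, arXiv:2007.12114.
17. N. Mizoguchi, Ph. Souplet, *Complete classification of gradient blow-up and recovery of boundary condition for the viscous Hamilton–Jacobi equation*, arXiv:2110.12934.
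18. O. Oleinik, V. Samokhin, *Mathematical Models in Boundary Layer Theory*, Chapman & Hall/CRC, 1999.
19. A. Porretta, Ph. Souplet, *Blow-up and regularization rates, loss and recovery of boundary conditions for the superquadratic viscous Hamilton–Jacobi equation*, arXiv:1811.01612.
20. A. Porretta, E. Zuazua, *Null controllability of viscous Hamilton–Jacobi equations*, Ann. Inst. H. Poincaré Anal. Non Linéaire 29 (2012).
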